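\documentclass[10pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}

\title[Borg--Levinson stability]{A short proof of stability for the
multi-dimensional Borg--Levinson theorem with partial spectral data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorems of Choulli and Stefanov on the
H\"older stable recovery of a bounded potential from the Dirichlet
eigenvalues and the normal derivatives of the eigenfunctions, when finitely
many of these data are missing or the data are known only asymptotically.
They all follow from one inequality, which involves only the data with
indices between $L$ and $L^9$. Its proof rests on Green's formula, Parseval's
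identity and a trace inequality. The explicit H\"older exponent is more than
doubled.
\end{abstract}

\maketitle

\section{Introduction}

Nachman, Sylvester and Uhlmann \cite{NSU}, and independently Novikov
\cite{No}, extended the theorem of Borg \cite{Bo} and Levinson \cite{Le} to
higher dimensions in 1988. They showed that a potential on a bounded domain is
determined by the Dirichlet eigenvalues of the Schr\"odinger operator together
with the normal derivatives of its eigenfunctions. Alessandrini and Sylvester
\cite{AS} obtained H\"older stability by passing to the wave equation. Isozaki
\cite{Is} showed, using plane waves of large complex energy, that uniqueness
survives the loss of finitely many data.

Choulli and Stefanov \cite{CS} proved that H\"older stability survives this
loss too, and that asymptotic knowledge of the data is enough. The obstacle is
that the eigenfunction series of the Dirichlet-to-Neumann map need not
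converge. They differentiate it $m>n/2+3/4$ times in the spectral parameter,
estimate all derivatives up to that order far from the spectrum, and return by
Taylor's formula. For asymptotic data they also use Weyl's law with a sharp
remainder and three lemmas on singular sums and integrals. Their stability
estimate was extended to the biharmonic operator in \cite{LYZ}. The Taylor
argument is also the basis of Choulli's recent result for unbounded potentials
\cite{Ch2}. The short proof in \cite{Ch1} concerns uniqueness.

A second method is due to Kavian, Kian and Soccorsi \cite{KKS}; see the notes
\cite{So} for an exposition and \cite{KS,MM} for later developments. It expands
the difference of the Dirichlet-to-Neumann maps at two energies and controls
the series by Parseval's identity. One energy is sent to $-\infty$, and then
the other to infinity. This method assumes that the differences of the normal
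derivatives are square summable. The stability theorems of \cite{CS} make no
such assumption: the bounds they impose on these differences grow polynomially.

Our aim is to prove all three theorems of \cite{CS} by one short argument.
From the works above we borrow Isozaki's plane waves, Alessandrini's integral
identity \cite{Al}, and the two-energy expansion of \cite{KKS} along with its
estimation by Parseval's identity. The new step is to cut the series off at
both ends \emph{before} comparing the two potentials. This needs only the
familiar fact that a solution at energy $-t$ with bounded Dirichlet data has
$L^2$ norm $O(t^{-1/4})$. Used at three values of $t$, it disposes of the
second energy, of the low eigenvalues and of the high eigenvalues. A finite
sum remains, and the Cauchy--Schwarz inequality bounds it.

The result is Proposition~\ref{prop}, which appears to be new and gives each
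theorem in a few lines. Its proof takes no derivatives or limits in the
spectral parameter, and it needs neither fractional Sobolev spaces nor a
remainder in Weyl's law.

\section{Main Results}

Throughout, $\Omega\subset\R^n$, $n\ge2$, is a bounded domain with smooth
boundary $\Gamma$, the potentials $q_1,q_2\in L^\infty(\Omega)$ are real, and
$q=q_1-q_2$. Let $A_j=-\Delta+q_j$, with domain
$D=H^2(\Omega)\cap H^1_0(\Omega)$. Let
$\lambda_{j,1}\le\lambda_{j,2}\le\dots$ be its eigenvalues, repeated according
to multiplicity, and let $(\phi_{j,k})_{k\ge1}$ be any corresponding
orthonormal basis of eigenfunctions, real or complex. Put
\[
d_k=|\lambda_{1,k}-\lambda_{2,k}|,\qquad
p_k=\|\partial_\nu\phi_{1,k}-\partial_\nu\phi_{2,k}\|_{L^2(\Gamma)}.
\]

We begin with uniqueness, in the form due to \cite{KKS}. It contains
\cite[Theorem~2.1]{CS}, where $d_k=O(k^{-\alpha})$ and $p_k=O(k^{-\beta})$
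with $\alpha>1$ and $\beta>1-1/(2n)$.

\begin{theorem}[Uniqueness]\label{t1}
If $d_k\to0$ and $\sum_k p_k^2<\infty$, then $q_1=q_2$.
\end{theorem}

For stability, fix an integer $m>n/2+3/4$ and assume that
\begin{equation}\label{apriori}
q\in H^1_0(\Omega),\qquad
\|q_1\|_{L^\infty(\Omega)}+\|q_2\|_{L^\infty(\Omega)}
+\|q\|_{H^1_0(\Omega)}\le M.
\end{equation}
The next two statements are Theorems~2.2 and~2.3 of \cite{CS}, with explicit
exponents.

\begin{theorem}[Stability]\label{t2}
Assume \eqref{apriori}, fix an integer $N\ge0$, and let
\[
\delta=\sup_{k>N}d_k+\sum_{k\ge1}k^{-2m/n}p_{k+N}.
\]
Then, with $C=C(\Omega,M,N)$,
\[
\|q_1-q_2\|_{L^2(\Omega)}\le C\delta^\gamma,\qquad
\gamma=\frac{2}{(n+2)(6m+1)}.
\]
\end{theorem}

\begin{theorem}\label{t3}
Assume \eqref{apriori}. Let $\delta>0$, $K>0$ and $\alpha>(4m-1)/(2n)$, and
suppose that
\begin{equation}\label{asym}
d_k\le\delta+Kk^{-\alpha},\qquad
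k^{1-2m/n}p_k\le\delta+Kk^{-\alpha}\qquad(k\ge1).
\end{equation}
Then, with $C=C(\Omega,M,K)$,
\[
\|q_1-q_2\|_{L^2(\Omega)}\le C\delta^\gamma,\qquad
\gamma=\frac{2}{(n+2)(18n\alpha+1)}.
\]
\end{theorem}

\begin{remark}
In \cite{CS} the exponent in Theorem~\ref{t2} is written $\gamma(n)$, and the
proof takes for $m$ the least admissible integer. The value found there is
below $1/((n+2)(6m+7/2))$, so it is less than half of ours. When $m$ is
arbitrary, the exponent has to depend on it; see Remark~\ref{sharp}. The
constant obtained in \cite{CS} also depends on the fixed number $N$.
\end{remark}

\section{Preliminaries}

Let $\|q_j\|_{L^\infty(\Omega)}\le M$. Adding $M$ to both potentials does not
change $q$, $d_k$ or $p_k$, so we may assume that $0\le q_j\le2M$. We write
$\|\cdot\|$ for the norm of $L^2(\Omega)$. In this section, $c$ and $C$ are
positive constants depending only on $\Omega$ and $M$.

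We use three textbook inequalities, valid for $k\ge1$ and $h\in D$:
\begin{gather}
ck^{2/n}\le\lambda_{j,k}\le Ck^{2/n},\label{weyl}\\
\|h\|_{H^2(\Omega)}\le C\|A_jh\|,\qquad
\|\partial_\nu h\|_{L^2(\Gamma)}^2\le C\|\nabla h\|\,\|h\|_{H^2(\Omega)}.
\label{reg}
\end{gather}
The first follows from the min-max principle, on comparing $\Omega$ with a
cube inside it and a cube containing it. The second is elliptic regularity
\cite[\S6.3.2]{Ev}, combined with $A_j\ge c$. The third is the divergence
theorem for $|\nabla h|^2X$, where $X$ is a smooth vector field equal to $\nu$
on $\Gamma$.

Let $f,g\in C^\infty(\overline\Omega)$. For
$\zeta\in\mathbb C\setminus(0,\infty)$, the function
\begin{equation}\label{u}
u_j^\zeta=f-(A_j-\zeta)^{-1}(-\Delta+q_j-\zeta)f\in H^2(\Omega)
\end{equation}
solves $(-\Delta+q_j-\zeta)u=0$ and equals $f$ on $\Gamma$. Define
$v_j^\zeta$ in the same way from $g$. By Green's formula, for $h\in D$,
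\begin{equation}\label{green}
\int_\Omega u_j^\zeta\,(A_j-\zeta)h=-\int_\Gamma f\,\partial_\nu h,\qquad
\int_\Omega v_j^\zeta\,(A_j-\zeta)h=-\int_\Gamma g\,\partial_\nu h.
\end{equation}
Set $a_{j,k}=\int_\Gamma f\,\partial_\nu\overline{\phi_{j,k}}$ and
$b_{j,k}=\int_\Gamma g\,\partial_\nu\phi_{j,k}$. Taking
$h=\overline{\phi_{j,k}}$ and $h=\phi_{j,k}$, respectively, we get
\begin{equation}\label{coef}
\int_\Omega u_j^\zeta\,\overline{\phi_{j,k}}
=\frac{a_{j,k}}{\zeta-\lambda_{j,k}},\qquad
\int_\Omega v_j^\zeta\,\phi_{j,k}=\frac{b_{j,k}}{\zeta-\lambda_{j,k}}.
\end{equation}
By Parseval's identity, these two sequences have $\ell^2$ norms
$\|u_j^\zeta\|$ and $\|v_j^\zeta\|$.

The first lemma combines Alessandrini's identity with the expansion used in
\cite{KKS}; compare \cite[Lemma~2.2]{So}.

\begin{lemma}\label{l1}
Let $B(\zeta)=\int_\Omega q\,u_1^\zeta v_2^\zeta$. For
$z,w\in\mathbb C\setminus(0,\infty)$,
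\begin{equation}\label{id}
B(z)-B(w)=\sum_kF(\lambda_{1,k})a_{1,k}b_{1,k}
-\sum_kF(\lambda_{2,k})a_{2,k}b_{2,k},
\end{equation}
where both series converge absolutely and
\[
F(\lambda)=\frac{w-z}{(z-\lambda)(w-\lambda)}
=\frac1{z-\lambda}-\frac1{w-\lambda}.
\]
\end{lemma}

\begin{proof}
Put $S_j(\zeta)=\int_\Gamma g\,\partial_\nu u_j^\zeta$. We apply the second
formula in \eqref{green} twice. The function $h=u_1^\zeta-u_2^\zeta\in D$
satisfies $(A_2-\zeta)h=-qu_1^\zeta$, so
\[
B(\zeta)=S_1(\zeta)-S_2(\zeta).
\]
The function $h=u_j^z-u_j^w\in D$ satisfies $(A_j-w)h=(z-w)u_j^z$, so
\[
S_j(z)-S_j(w)=(w-z)\int_\Omega u_j^zv_j^w
=\sum_kF(\lambda_{j,k})a_{j,k}b_{j,k},
\]
by \eqref{coef} and Parseval's identity. Subtract the case $j=2$ from the case
$j=1$.
\end{proof}

\begin{lemma}\label{l2}
For $t>0$ we have $\|u_j^{-t}\|\le Ct^{-1/4}\|f\|_{L^2(\Gamma)}$ and
$\|v_j^{-t}\|\le Ct^{-1/4}\|g\|_{L^2(\Gamma)}$.
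\end{lemma}

\begin{proof}
Let $u=u_j^{-t}$ and $h=(A_j+t)^{-1}\overline u$. Since $A_j\ge0$, we have
$\|A_jh\|\le\|u\|$ and $\|h\|\le\|u\|/t$. Hence
$\|\nabla h\|^2\le(A_jh,h)\le\|u\|^2/t$. By \eqref{green} and \eqref{reg},
\[
\|u\|^2=-\int_\Gamma f\,\partial_\nu h\le Ct^{-1/4}\|f\|_{L^2(\Gamma)}\|u\|.
\]
The same argument applies to $v_j^{-t}$.
\end{proof}

We can now prove the estimate behind all three theorems. Write
$\hat q(\xi)=\int_\Omega q(x)e^{-i\xi\cdot x}\,dx$ and, for real $L\ge2$,
\[
E(L)=L^{-3/n}+\max_{L<k\le L^9}d_k+\Big(\sum_{L<k\le L^9}p_k^2\Big)^{1/2}.
\]

\begin{proposition}\label{prop}
If $L\ge2$, $\xi\in\R^n$ and $|\xi|\le L^{3/n}$, then
$|\hat q(\xi)|\le CE(L)$.
\end{proposition}

\begin{proof}
Put $\tau=L^{3/n}$. Since $|\hat q|\le C$ and $E(L)\ge1/\tau$, we may assume
that $\tau$ exceeds a large constant depending on $\Omega$ and $M$. Choose a
unit vector $\eta\perp\xi$, and apply Lemma~\ref{l1} with
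\begin{gather*}
f=e^{-i(\xi/2+(\tau+i)\eta)\cdot x},\qquad
g=e^{-i(\xi/2-(\tau+i)\eta)\cdot x},\\
z=(\tau+i)^2+|\xi|^2/4,\qquad w=-\tau^2.
\end{gather*}
Then $fg=e^{-i\xi\cdot x}$, $-\Delta f=zf$, $-\Delta g=zg$, and $|f|,|g|\le C$
on $\overline\Omega$. Also $\operatorname{Im}z=2\tau$ and
$\tau^2\le|z|\le3\tau^2$.

\smallskip
\emph{The left side of \eqref{id}.}
The operator $(A_j-z)^{-1}$ has norm at most $1/(2\tau)$. So \eqref{u} and
Lemma~\ref{l2} give
\begin{equation}\label{size}
\|u_j^z-f\|+\|v_j^z-g\|\le C\tau^{-1},\qquad
\|u_j^w\|+\|v_j^w\|\le C\tau^{-1/2}.
\end{equation}
Therefore $|B(z)-\hat q(\xi)|+|B(w)|\le C/\tau$.

\smallskip
\emph{The terms with $k\le L$ or $k>L^9$.}
By \eqref{coef}, the Cauchy--Schwarz inequality and Lemma~\ref{l2},
\begin{equation}\label{tail}
\sum_k\frac{|a_{j,k}b_{j,k}|}{(\lambda_{j,k}+t)^2}
\le\|u_j^{-t}\|\,\|v_j^{-t}\|\le Ct^{-1/2}\qquad(t>0).
\end{equation}
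Write $\lambda=\lambda_{j,k}$ and recall \eqref{weyl}. If $k\le L$, then
$\lambda\le C\tau^{2/3}$, so $|z-\lambda|$ and $|w-\lambda|$ are at least
$\tau^2/2$. If $k>L^9$, then $\lambda\ge c\tau^6$, so they are at least
$\lambda/2$. As $|w-z|\le4\tau^2$, we obtain
\begin{alignat*}{2}
|F(\lambda)|&\le C\tau^{-2}\le C\tau^{-2/3}(\lambda+\tau^{2/3})^{-2}
&\qquad&(k\le L),\\
|F(\lambda)|&\le C\tau^2\lambda^{-2}\le C\tau^{2}(\lambda+\tau^6)^{-2}
&&(k>L^9).
\end{alignat*}
By \eqref{tail} with $t=\tau^{2/3}$ and with $t=\tau^6$, each of these ranges
contributes at most $C/\tau$ to either series in \eqref{id}.

\smallskip
\emph{The terms with $L<k\le L^9$.}
Here we treat the two fractions in $F$ separately. For $\zeta\in\{z,w\}$, put
$x_k=a_{1,k}/(\zeta-\lambda_{1,k})$ and $y_k=b_{2,k}/(\zeta-\lambda_{2,k})$.
Since $x_kb_{2,k}-y_ka_{1,k}=(\lambda_{1,k}-\lambda_{2,k})x_ky_k$, we have
\begin{multline*}
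\frac{a_{1,k}b_{1,k}}{\zeta-\lambda_{1,k}}
-\frac{a_{2,k}b_{2,k}}{\zeta-\lambda_{2,k}}\\
=x_k(b_{1,k}-b_{2,k})+y_k(a_{1,k}-a_{2,k})
+(\lambda_{1,k}-\lambda_{2,k})x_ky_k.
\end{multline*}
The modulus of this is at most $Cp_k(|x_k|+|y_k|)+d_k|x_k||y_k|$. By
\eqref{coef} and \eqref{size}, the sequences $(x_k)$ and $(y_k)$ have $\ell^2$
norms at most $C$. So the sum over $L<k\le L^9$ is at most $CE(L)$, by the
Cauchy--Schwarz inequality.

Inserting the three estimates in \eqref{id} proves the proposition.
\end{proof}

\section{Proof of the uniqueness result}

The hypotheses of Theorem~\ref{t1} imply that $E(L)\to0$ as $L\to\infty$. By
Proposition~\ref{prop}, $\hat q(\xi)=0$ for every $\xi\in\R^n$. Hence $q=0$.
\qed

\section{Proof of the stability estimate}

By \eqref{apriori}, the extension of $q$ by zero has norm at most $C$ in
$H^1(\R^n)$. Plancherel's theorem and Proposition~\ref{prop} give
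\[
\|q\|^2\le C\big(R^nE(L)^2+R^{-2}\big),\qquad 0<R\le L^{3/n}.
\]
The choice $R=E(L)^{-2/(n+2)}$ is allowed because $E(L)\ge L^{-3/n}$. Thus
\begin{equation}\label{window}
\|q\|\le C(\Omega,M)\,E(L)^{2/(n+2)}\qquad\text{for all }L\ge2.
\end{equation}

Let $\delta$ be as in Theorem~\ref{t2}. Since the $\ell^2$ norm is at most the
$\ell^1$ norm,
\[
E(L)\le L^{-3/n}+L^{18m/n}\delta\qquad\text{for }L\ge N+2.
\]
If $\delta=0$, let $L\to\infty$ in \eqref{window}. Otherwise take
$L=\delta^{-n/(18m+3)}$. If $L\ge N+2$, then $E(L)\le2\delta^{1/(6m+1)}$, and
\eqref{window} gives the assertion. If $L<N+2$, then
$\delta^\gamma=L^{-6/(n(n+2))}\ge1/(N+2)$, and the assertion follows from
$\|q\|\le C$. This proves Theorem~\ref{t2}. \qed

\begin{remark}\label{sharp}
The following example, which is not used in the proofs, shows that the decay of
$\gamma$ like $1/m$ cannot be avoided. Let $\Omega$ be the unit disc and
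$N=0$. Fix a real nonzero $\chi\in C_0^\infty((1/4,1/2))$. For a large integer
$J$, put
\[
q_1=-q_2=J^{-1}\chi(r)\cos J\theta.
\]
Then \eqref{apriori} holds uniformly in $J$, and $\|q\|=c/J$. Rotation by
$2\pi/J$ commutes with $A_1$, so we may take each $\phi_{1,k}$ of the form
$\sum_{l\equiv l_k\,(\mathrm{mod}\,J)}h_l(r)e^{il\theta}$, with
$|l_k|\le J/2$. Rotation by $\pi/J$ turns $q_1$ into $q_2$, so we may take
$\phi_{2,k}(r,\theta)=e^{-il_k\pi/J}\phi_{1,k}(r,\theta+\pi/J)$. Then $d_k=0$
and $p_k^2\le8\pi\sum_{|l|\ge J/2}|h_l'(1)|^2$.

Suppose that $\lambda_{1,k}\le J^2/8$ and $|l|\ge J/2$. On $[0,\log2]$, the
function $Y(s)=h_l(e^{-s})$ satisfies $Y(0)=0$ and
$Y''=(l^2-\lambda_{1,k}e^{-2s})Y$, where the coefficient exceeds $J^2/9$. By
comparison, $|Y(s)|\ge3J^{-1}\sinh(Js/3)\,|Y'(0)|$. Hence
$|h_l'(1)|^2\le Ce^{-cJ}\int_0^1|h_l|^2r\,dr$, and summing over $l$ gives
$p_k^2\le Ce^{-cJ}$. All other indices satisfy $k\ge cJ^2$ and
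$p_k\le Ck^{3/4}$, by \eqref{weyl} and \eqref{reg} for the shifted potentials.
Thus $\delta\le C_mJ^{7/2-2m}$. Letting $J\to\infty$, we see that an estimate
$\|q\|\le C\delta^\gamma$ forces $\gamma\le2/(4m-7)$.
\end{remark}

\section{Proof of Theorem~\ref{t3}}

Put $s=2m/n-1>0$. The condition on $\alpha$ reads $\alpha-s>1-1/(2n)$, and so
$\alpha-s>3/4$. By \eqref{asym}, both $d_k$ and $p_k$ are at most
$\delta k^s+Kk^{-3/4}$. The $\ell^2$ norm of this sequence over $L<k\le L^9$
is at most $\delta L^{9(s+1/2)}+CKL^{-1/4}$. Since $s+1/2<\alpha$ and $n\ge2$,
\[
E(L)\le C(1+K)\big(L^{-1/(2n)}+L^{9\alpha}\delta\big)\qquad\text{for }L\ge2.
\]
Take $L=\delta^{-2n/(18n\alpha+1)}$, so that both terms in the last factor
equal $\delta^{1/(18n\alpha+1)}$. If $L\ge2$, the assertion follows from
\eqref{window}. If $L<2$, then $\delta^\gamma=L^{-1/(n(n+2))}\ge1/2$, and it
follows from $\|q\|\le C$. \qed

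\end{document}
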